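\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Rational homotopy types of projective toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We prove that singular projective toric varieties realise almost all the rational homotopy types
permitted by their weights. The weights $p$ on the $n$th cohomology of a compact toric variety satisfy
$0<p\le n/2$ for $n>0$. We show that \emph{every} simply connected rational homotopy type with
$0<p<n/2$ occurs, in any prescribed range of degrees and up to a factor $\C P^\infty$. In particular,
projective toric varieties need not be formal, and their cohomology rings can be arbitrarily complicated.
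The proof has two steps. First the given homotopy type is approximated by a flat bundle of
Eilenberg--Mac\,Lane spaces over a finite complex, with the zero section collapsed. Then the monodromy
of this bundle is encoded in a linear torus action, and the variety is obtained by symplectic reduction at
a possibly singular level.

Toric varieties are complex and normal, but not necessarily simplicial; the compact ones are simply
connected. Homology and cohomology have rational coefficients. Let $Y$ be a simply connected space with
finite Betti numbers, and let $(\Lambda W,d)$ be its Sullivan minimal model. The \emph{rational $N$-type}
of $Y$ is the $N$th Postnikov stage of the rationalisation~$Y_\Q$. Its model is $\Lambda W^{\le N}$, and it
determines the ring $H^*(Y)$ in degrees $\le N$. A \emph{weight grading} of a differential graded algebra is a
second $\Z$-grading which is additive under multiplication and preserved by~$d$ (see~\cite{bmss}).
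The minimal model of a formal space has one in which $H^n$ has weight~$n$. Another example is the second
grading of the Koszul algebra of a face ring, which computes the cohomology of the moment-angle
complex~\cite{bbp}.

\begin{theorem}\label{main}
\textup{(a)} Assume that $\Lambda W$ has a weight grading in which the weights $p$ of $H^n(Y)$ satisfy
$$
0<p<n/2\qquad\text{for all }n>0.
$$
Then for every $N$ there is a projective toric variety with the same rational $N$-type as
$Y\times\C P^\infty$.

\textup{(b)} If the rational $N$-type of $Y$ is a homotopy retract of that of a compact toric variety,
then $\Lambda W^{\le N}$ has a weight grading in which the weights $p$ of $H^n(Y)$ satisfy
$0<p\le n/2$ for $0<n\le N$.
\end{theorem}

\begin{corollary}\label{cor}
\textup{(a)} Take any connected graded commutative $\Q$-algebra of finite type, and let $H$ be the same
algebra with all degrees multiplied by~$3$. For every $N$ there is a projective toric variety whose
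cohomology ring agrees in degrees $\le N$ with $H\otimes\Q[h]$, $\deg h=2$.

\textup{(b)} There are projective toric varieties with non-trivial rational Massey products.

\textup{(c)} If $Y$ is a finite complex and has a weight grading with $0<p\le n/2-1$ on $H^n(Y)$, $n>0$,
then $Y_\Q$ is a homotopy retract of $X_\Q$ for some projective toric variety~$X$.
\end{corollary}

Any simply connected finite complex with positive weights gives an example for~(c), once the degree of
each element of its model is raised by twice the weight. For one family of spaces the retraction exists
\emph{integrally} and is explicit. Given a simplicial complex $K$ on the set $[m]$, consider the following
analogue of the moment-angle complex:
$$
(D^3,S^2)^K=\bigl\{y\in(D^3)^m:\{i:|y_i|<1\}\in K\bigr\}.
$$

\begin{theorem}\label{int}
For every $K$ the space $(D^3,S^2)^K$ is a homotopy retract of a projective toric variety.
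\end{theorem}

The cohomology of a compact simplicial toric variety is a quotient of a face ring~\cite[\S\,12.4]{cls},
and toric manifolds are formal~\cite{pa-ra}. Non-trivial Massey products were found by
Baskakov~\cite{bask} in moment-angle complexes, which have the homotopy type of smooth \emph{non-compact}
toric varieties. For singular toric varieties the Betti numbers are not combinatorial
invariants~\cite{mcco}; the weights on their cohomology were studied in~\cite{tota,webe}, and the first
paragraph of our proof of Theorem~\ref{main}(b) repeats an argument known from these papers. Formality of
other singular projective varieties is discussed in~\cite{ch-ci}. We know of no earlier example of a
non-formal compact toric variety. The proof below borrows the model of a mapping space from~\cite{br-sz},
the use of Borel's vanishing theorem from rational algebraic $K$-theory~\cite{fa-hs}, the repetition of
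weights from the wedge construction~\cite{bbcg}, and the description of toric varieties by homotopy
colimits from~\cite{wzz}.

We do not determine which homotopy types with classes of weight exactly $n/2$ occur. Some do, for
example~$S^2$. But the strict inequality in Theorem~\ref{main}(a) cannot be relaxed, because the rational
$4$-type of $S^2\vee S^2$ is not a retract of that of any compact toric variety~$X$. Indeed,
$H^2(X)=\operatorname{Pic}X\otimes\Q$ \cite[Th.~12.3.2]{cls} embeds in the second cohomology of a smooth
projective toric resolution, where the Hodge index theorem forbids independent classes $a,b$ with
$a^2=ab=b^2=0$. The variety in Theorem~\ref{main}(a) depends on $N$, and we give no estimate of its dimension.

\begin{proof}[Proof of Theorem \textup{\ref{main}(a)}]
Call a map an \emph{$N$-equivalence} if its relative homology vanishes in degrees $\le N$. This property
is preserved by compositions and homotopy colimits. An $(N+1)$-equivalence of simply connected spaces
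identifies their rational $N$-types. We invert rational homology isomorphisms freely; this is harmless
for maps into a simply connected rational space. Write $\langle A\rangle$ for the spatial realisation of
a connected Sullivan algebra $A$ of finite type, so that $H^*\langle A\rangle=H(A)$ naturally
in~$A$~\cite{bo-gu}. For a finite-dimensional $\Q$-vector space $V$ set $BV=\langle\Sym V^*\rangle$, with
$V^*$ in degree~$2$. This is a functorial model of $K(V,2)$.

Choose $W$ to be spanned by elements homogeneous in weight, and let $W_p$ be its part of weight~$p$.
For a generator of degree $n$ and weight $p$ put $q=n-2p$. The exact sequence
\begin{equation}\label{seq}
H^n(\Lambda W)\longrightarrow W^n\stackrel d\longrightarrow H^{n+1}(\Lambda W^{<n})
\end{equation}
respects weights, and its last term is represented by decomposable elements. By induction on $n$, all
generators have $p>0$ and $q>0$. Since we may replace $\Lambda W$ by $\Lambda W^{\le N}$, it is enough
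to prove the following statement.
\begin{itemize}
\item[$(*)$] \emph{Suppose that all generators have $p>0$ and $q>0$, and that each value of $q$ is taken
by finitely many of them. Then for every $N$ there are a projective toric variety $X$ and an
$N$-equivalence $X\to\langle\Lambda W\rangle\times B\Q$.}
\end{itemize}

We begin by constructing the flat bundle. Let $V=\Q^r$ and $S^p=\Sym^pV^*$. Consider the free graded
commutative algebra
$$
A=\Lambda\Bigl(\bigoplus_pW_p\otimes(S^p)^*\Bigr),
$$
in which $w\otimes\delta$ has degree $q=\deg w-2p$. Define a degree-preserving algebra homomorphism
$$
u\colon\Lambda W\to A\otimes\Sym V^*,\qquad
u(w)=\sum_j(w\otimes s_j^*)\otimes s_j\quad\text{for }w\in W_p,
$$
where $s_j$ and $s_j^*$ are dual bases of $S^p$ and $(S^p)^*$. Let $d$ be the derivation of $A$ given by
$d(w\otimes\delta)=(1\otimes\delta)u(dw)$. Then $du=ud$, and hence $d^2=0$. Ordering the generators
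lexicographically by $(q,p)$ shows that $A$ is a connected Sullivan algebra of finite type. The group
$GL(V)$ acts on it, and $u$ is an isomorphism onto the invariants:
\begin{equation}\label{inv}
u\colon\Lambda W\stackrel\cong\longrightarrow(A\otimes\Sym V^*)^{GL(V)},\qquad A^{GL(V)}=\Q.
\end{equation}
Indeed, by Pieri's rule the space of equivariant maps $S^{p_1}\otimes\dots\otimes S^{p_k}\to\Sym V^*$ is
spanned by the multiplication map. As multiplication is symmetric, the invariants of word length $k$
form a copy of $\Lambda^kW$, and $u$ is the identity map onto this copy. The second equality follows
by considering scalar matrices.

Let $\Gamma=SL_r(\Z)$ with $r\ge3$. We use the following vanishing theorem of Borel~\cite[Th.~4.4]{bore}
(see also~\cite{li-su}): \emph{given $a$, $b$ and $i$, for all sufficiently large $r$ one has
$H^i(\Gamma;U)=0$ for every non-trivial irreducible $SL(V)$-summand $U$ of
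$V^{\otimes a}\otimes(V^*)^{\otimes b}$.} The group $\Gamma$ is perfect. Let $R$ be the homotopy fibre of
Quillen's plus construction $K(\Gamma,1)\to K(\Gamma,1)^+$. The space $R$ is acyclic. The base of this
fibration is simply connected, so the lowest non-zero group $H^i(R;U)$ survives in the Serre spectral
sequence and contributes to $H^i(\Gamma;U)$. Therefore Borel's theorem also holds with $R$ in place
of~$\Gamma$.

Let $\widetilde R\to R$ be the induced principal $\Gamma$-bundle, and set
$$
F=\langle A\rangle,\qquad C=\widetilde R\times_\Gamma F,\qquad
Z=\widetilde R\times_\Gamma(F\times BV).
$$
Thus $Z$ is a flat bundle over $C$ with fibre $BV$, and $C\subset Z$ is its zero section. The
$\Gamma$-invariant map $\langle u\rangle\colon F\times BV\to\langle\Lambda W\rangle$ induces a map
$Z\to\langle\Lambda W\rangle$, which is constant on $C$ because all weights are positive.

In any bounded range of degrees, $A\otimes\Sym V^*$ is a finite sum of summands of modules
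$V^{\otimes a}\otimes(V^*)^{\otimes b}$ with $a$ and $b$ bounded independently of~$r$; here we use the
finiteness assumption in~$(*)$. For $r>a+b$ the invariants of $SL(V)$ and $GL(V)$ in such a module
coincide. Hence, for large $r$ and $i,j\le N+2$, we have
$$
H^i\bigl(R;H^j(F\times BV)\bigr)=
\begin{cases}
H^j(A\otimes\Sym V^*)^{GL(V)}&\text{for }i=0,\\
0&\text{for }i>0,
\end{cases}
$$
and similarly for $F$. Fix such an~$r$. Taking $GL(V)$-invariants is exact. So~\eqref{inv} and the Serre
spectral sequences over $R$ show that, in degrees $\le N+1$, the space $C$ is acyclic and
$Z\to\langle\Lambda W\rangle$ induces an isomorphism in cohomology. Consequently
$Z/C\to\langle\Lambda W\rangle$ is an $N$-equivalence.

Next we replace $C$ by a finite complex. Say that a space has \emph{finite type} if it is equivalent to
a cell complex with finite skeleta. A fibration whose base and fibre have finite type has a total space
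of finite type. The space $K(\Gamma,1)$ has finite type because $\Gamma$ is arithmetic. Therefore so do
$K(\Gamma,1)^+$, its loop space, and~$R$. The ordering of the generators by $(q,p)$ presents $F$ as a
$\Gamma$-equivariant tower of principal fibrations, and hence $C$ as a tower
$\dots\to C_1\to C_0=R$. The fibre of $C_k\to C_{k-1}$ is $K(M_k,q_k)$, where $M_k$ is a finite sum of
modules $S^p$ on which $\pi_1C_{k-1}$ acts through~$\Gamma$. Either the tower is finite or
$q_k\to\infty$.

We construct spaces $C'_k$ of finite type and maps $C'_k\to C_k$ which are rational homology isomorphisms
on the homotopy fibres over~$R$. Take $C'_0=R$. Since $C'_{k-1}$ has finite type, the pull-back of the
$k$-invariant to $H^{q_k+1}(C'_{k-1};M_k)$ comes from a $\Gamma$-invariant lattice $M'_k\subset M_k$. Let
$C'_k\to C'_{k-1}$ be the corresponding fibration with fibre $K(M'_k,q_k)$. It maps to $C_k\to C_{k-1}$.
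Over a point of $R$ both fibrations have trivial monodromy, so the comparison of Serre spectral
sequences completes the induction step.

For large $k$ the $(N+1)$-skeleton of $C'_k$ lifts to~$C$. This gives a finite simplicial complex $K$
and a map $K\to C$ whose relative homology vanishes in degrees $\le N$ for all rational local systems
pulled back from~$R$. Let $Z|_K$ be the pull-back of $Z$. Then $Z|_K\to Z$, and hence
$(Z|_K)/K\to Z/C$, is an $N$-equivalence. For a non-empty simplex $\sigma\in K$ let $V_\sigma$ be the
space of sections of the local system $V$ over $\sigma$, and put $V_\varnothing=0$. We get a diagram of
injections $V_\sigma\to V_\tau$, $\sigma\subseteq\tau$, which are isomorphisms for
$\sigma\ne\varnothing$. The space
$$
E=\hocolim_{\sigma\in K}BV_\sigma,
$$
where the empty simplex is included, is equivalent to $Z|_K$ with a cone attached along the zero
section. We have thus obtained an $N$-equivalence $E\to\langle\Lambda W\rangle$.

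It remains to construct a projective toric variety $X$ and an $N$-equivalence $X\to E\times B\Q$. Choose
a basis of $V_{\{j\}}$ for every vertex $j$ of~$K$. Let $I$ be the disjoint union of these bases, and let
$I_\sigma\subseteq I$ be the union of those with $j\in\sigma$. Put $\mathfrak h=\Q^I\oplus\Q$, and denote
its coordinate functions by $\chi_i$, $i\in I$, and~$\theta$. For $\sigma\in K$ set
$$
L_\sigma=\operatorname{Ker}(\Q^{I_\sigma}\to V_\sigma)\subseteq\mathfrak h,\qquad
\omega_\sigma=\theta-\sum_{i\notin I_\sigma}\chi_i\in L_\sigma^\perp\subseteq\mathfrak h^*.
$$
Since the maps $V_{\sigma\cap\tau}\to V_\tau$ are injective, we have
\begin{equation}\label{ker}
L_\tau\cap\Q^{I_\sigma}=L_{\sigma\cap\tau}\subseteq L_\sigma\qquad\text{for }\sigma,\tau\in K.
\end{equation}

Fix $0<\varepsilon<1/|I|$. For each $\sigma\in K$ choose a basis $\Omega_\sigma$ of $L_\sigma^\perp$ in which
$\omega_\sigma$ has positive coordinates, and whose elements differ from $\omega_\sigma$ by less than
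$\varepsilon$ in the coefficient of $\theta$ and of each~$\chi_i$. These are non-empty open conditions. We may
therefore choose the vectors one after another so that the following genericity condition holds as well:
\emph{if $\omega\in\Omega_\tau$ lies in a subspace spanned by $\theta$, some of the $\chi_i$ and some
vectors chosen before $\omega$, then this subspace contains $L_\tau^\perp$.}

Let $\Omega$ be the disjoint union of the $\Omega_\sigma$, and let $\Phi=\{\chi_i\}\sqcup\Omega$. Let $G$ be
the compact torus whose character lattice is generated by $\Phi$ and~$\theta$. Fix $\ell$ with
$2\ell-1\ge N$. Consider the unitary representation of $G$ in which each $\chi_i$ occurs once and each
$\omega\in\Omega$ occurs $\ell$ times. Write its points as $z=(z_\alpha)_{\alpha\in\Phi}$, with
$z_{\chi_i}\in\C$ and $z_\omega\in\C^\ell$, and set
$$
X=\Bigl\{z:\sum_{\alpha\in\Phi}|z_\alpha|^2\alpha=\theta\Bigr\}\Big/G.
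$$
All vectors of $\Phi$ lie in an open half-space. So this symplectic quotient, being the GIT quotient by
the complexified torus, is a projective toric variety (see~\cite[Ch.~14]{cls}).

The \emph{support} of a point $[z]\in X$ is the set $S=\{\alpha\in\Phi:z_\alpha\ne0\}$. Supports are exactly
the sets $S$ admitting a relation
\begin{equation}\label{rel}
\theta=\sum_{\alpha\in S}s_\alpha\alpha\qquad\text{with all }s_\alpha>0.
\end{equation}
In particular, they are closed under unions. For a support $S$ put $J(S)=\{i\in I:\chi_i\notin S\}$. The
annihilator $S^\perp\subseteq\mathfrak h$ is contained in $\Q^{J(S)}\oplus\Q$. We claim that
\begin{itemize}
\item[(i)] for every support $S$ there is $\sigma\in K$ with $J(S)\subseteq I_\sigma$;
\item[(ii)] for every such $\sigma$ we have $S^\perp\subseteq L_\sigma$;
\item[(iii)] for every $\sigma\in K$ there is a support $S$ with $J(S)=I_\sigma$ and $S^\perp=L_\sigma$.
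\end{itemize}
For~(i), let $s_\sigma$ be the sum of the coefficients in~\eqref{rel} of the elements of $\Omega_\sigma$,
and let $s=\sum_\sigma s_\sigma$. Then $s>0$, as $\theta$ is independent of the~$\chi_i$. For $i\in J(S)$,
comparing the coefficients of $\chi_i$ in~\eqref{rel} gives
$\sum_{\sigma:\,i\notin I_\sigma}s_\sigma\le\varepsilon s$. Hence the simplices $\sigma$ with
$J(S)\not\subseteq I_\sigma$ contribute at most $\varepsilon|I|s<s$ to the sum $s$, which proves~(i).
For~(ii), let $\omega\in\Omega_\tau$ be the element of $S\cap\Omega$ that was chosen last. By~\eqref{rel},
it lies in the span of $\theta$ and the other elements of~$S$. By genericity this span, which is
contained in the span of $S$, contains $L_\tau^\perp$. Thus $S^\perp\subseteq L_\tau\cap\Q^{J(S)}$, and
(ii) follows from~\eqref{ker}. For~(iii) take $S=\Omega_\sigma\cup\{\chi_i:i\notin I_\sigma\}$.

Let $\mathcal S$ be the set of supports, ordered by reverse inclusion. For $S\in\mathcal S$ let
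$X_S\subseteq X$ be the open set of points whose support contains~$S$. These sets cover $X$, and
$X_S\cap X_{S'}=X_{S\cup S'}$. Hence $X\simeq\hocolim_{\mathcal S}X_S$. Set
$$
T_S=\prod_{\chi_i\in S}S^1,\qquad P_S=T_S\times\prod_{\omega\in S\cap\Omega}S^{2\ell-1},\qquad
G_S=G\Big/\bigcap_{\alpha\in S}\operatorname{Ker}\alpha.
$$
The torus $G_S$ acts freely on~$P_S$. The map $X_S\to P_S/G_S$ given by
$z\mapsto(z_\alpha/|z_\alpha|)_{\alpha\in S}$ is a homotopy equivalence. To see this, fix a
relation~\eqref{rel}, put $s_\alpha=0$ for $\alpha\notin S$, and rescale the $z_\alpha$ so that
$|z_\alpha|^2$ moves linearly to~$s_\alpha$. This deforms $X_S$ onto a copy of $P_S/G_S$.

The group $G_S$ acts transitively on $T_S$; let $G'_S$ be the stabiliser of the unit element. Writing
$(-)_{hG_S}$ for the Borel construction, we have maps
$$
P_S/G_S\stackrel\simeq\longleftarrow(P_S)_{hG_S}\longrightarrow(T_S)_{hG_S}
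\stackrel\simeq\longleftarrow(pt)_{hG'_S},
$$
all natural in~$S$. The middle one is $(2\ell-1)$-connected, since its fibre is a product of
spheres~$S^{2\ell-1}$. The rational Lie algebra of the compact abelian group $G'_S$ is
$(\Q^{J(S)}\oplus\Q)/S^\perp$. We therefore obtain an $N$-equivalence
$$
X\longrightarrow D:=\hocolim_{S\in\mathcal S}B\bigl((\Q^{J(S)}\oplus\Q)/S^\perp\bigr).
$$

The diagram defining $D$ factors through the poset $\mathcal P$ of all pairs $(J(S),S^\perp)$, ordered by
inclusion in both components. Recall that a map of posets $f$ is homotopy final, and so preserves
homotopy colimits, if each subposet $\{x:f(x)\ge y\}$ is contractible. The union of two supports
corresponds to the intersection of their pairs. So for the surjection $\mathcal S\to\mathcal P$ each
of these subposets is non-empty and closed under unions, and hence has a least element. By~(iii) there
is also a map $K\to\mathcal P$, $\sigma\mapsto(I_\sigma,L_\sigma)$. By~(ii), the simplices sent to pairs
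$\ge(J(S),S^\perp)$ are those with $I_\sigma\supseteq J(S)$, and by~(i) there is a least such simplex.
Thus both maps are homotopy final, and
$$
D\simeq\hocolim_{\sigma\in K}B\bigl((\Q^{I_\sigma}\oplus\Q)/L_\sigma\bigr)
=\hocolim_{\sigma\in K}B(V_\sigma\oplus\Q)=E\times B\Q.
$$
This proves~$(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}(b)}]
Let $X$ be a compact toric variety with compact torus $T$, and let $\psi_k\colon X\to X$, $k\ge1$, extend the
$k$th power map of the algebraic torus. Filter $X$ by the dimension of orbits. An orbit of complex
dimension $s$ is homeomorphic to $T^s\times\R^s$. It contributes $H^p(T^s)$, $0\le p\le s$, in total degree
$n=s+p$ to the first page of the spectral sequence, and $\psi_k$ acts on this group by~$k^p$. For fixed $n$
different values of $s$ give different values of~$p$. As the $\psi_k$ commute, it follows that
$H^n(X)=\bigoplus_{0\le p\le n/2}H^n_p$ with $\psi_k^*=k^p$ on~$H^n_p$. The projection $X\to X/T$ identifies
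the part $p=0$ of the spectral sequence with the spectral sequence of the contractible space~$X/T$. Hence
$H^n_0=0$ for $n>0$.

Composing $\psi_k$ with the given inclusion and retraction, we get an endomorphism of $\Lambda W^{\le N}$.
Its action on $H^n(Y)$, $0<n\le N$, is the value at $t=k$ of a matrix polynomial $\varphi(t)$ involving
only powers $t^p$ with $1\le p\le n/2$; moreover $\varphi(1)=\operatorname{id}$. Compare eigenvalues
in~\eqref{seq}, by induction on~$n$. This shows that an endomorphism of $\Lambda W^{\le N}$ is invertible if
it is invertible on $H^{\le N}$, and unipotent if it is the identity there. Let $\mathcal G$ be the identity
component of the linear algebraic group $\operatorname{Aut}\Lambda W^{\le N}$, and let
$\overline{\mathcal G}$ be its image in $GL(H^{\le N})$. All but finitely many $\varphi(k)$ are induced by
automorphisms, and $\varphi(1)=\operatorname{id}$, so $\varphi\in\overline{\mathcal G}(\Q(t))$.

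Choose a Levi subgroup $\mathcal L\subseteq\mathcal G$ over~$\Q$. It maps isomorphically onto a Levi
subgroup of $\overline{\mathcal G}$; let $\bar\varphi$ be the projection of $\varphi$
to~$\mathcal L(\Q(t))$. As an $\mathcal L$-module, $H^n(Y)$ is the sum of its
$\overline{\mathcal G}$-composition factors, on which $\bar\varphi$ acts as $\varphi$ does. So
$\bar\varphi$ again involves only the powers $t^p$ with $1\le p\le n/2$.

We now apply the Birkhoff--Grothendieck decomposition, which holds for connected reductive groups over
any field (see~\cite{ansc}). It gives
$$
\bar\varphi=\alpha\,\mu(t)\,\beta,\qquad\alpha\in\mathcal L\bigl(\Q[t^{-1}]\bigr),\quad
\beta\in\mathcal L\bigl(\Q[[t]]\bigr),
$$
where $\mu$ is a cocharacter of $\mathcal L$ defined over~$\Q$. This cocharacter is a weight grading of
$\Lambda W^{\le N}$. Take a homogeneous basis of $H^n(Y)$, with weights~$p_i$. The $i$th row of the matrix
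$\alpha^{-1}\bar\varphi=\mu(t)\beta$ is non-zero and involves only powers $t^e$ with $p_i\le e\le n/2$. The
$i$th column of $\bar\varphi\beta^{-1}=\alpha\mu(t)$ is non-zero and involves only powers $t^e$ with
$1\le e\le p_i$. Hence $1\le p_i\le n/2$.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cor}}]
For~(a), give $H^n$ the weight $n/3$ and apply Theorem~\ref{main}(a) to the minimal model of $(H,0)$. For~(b),
apply it with $N\ge9$ to $\Lambda(x,y,z)$, where $x,y$ are cocycles of degree $3$ and weight $1$, and
$dz=xy$. The Massey product $\langle x,x,y\rangle=\pm[xz]$ is non-zero and has zero indeterminacy in
$\Lambda(x,y,z)\otimes\Q[h]$.

For~(c), the cohomology of $Y$ is finite-dimensional, so there is $c>0$ such that its weights satisfy
$1\le p\le c(n-2p-1)$ for $n>0$. Induction with~\eqref{seq} gives $1\le p\le c(q-1)$ for all generators.
Hence $(*)$ applies to the whole minimal model and yields an $N$-connected map
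$X_\Q\to Y_\Q\times B\Q$. For $N>\dim Y$ the map $Y\to Y_\Q\times pt$ lifts to $X_\Q$, and this lift
gives a section of $X_\Q\to Y_\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{int}}]
Let $\varDelta$ be the simplex with barycentric coordinates $b_\sigma$ indexed by all faces $\sigma\in K$,
including the empty one. Put $f_i(b)=\sum_{\sigma\not\ni i}b_\sigma$, and consider the lattice polytope
$$
P=\bigl\{(b,x,x')\in\varDelta\times\R^m\times\R^m:|x_i|\le f_i(b),\ |x'_i|\le f_i(b)\bigr\}.
$$
Its toric variety $X$ is the quotient of $P\times(T^{\dim\varDelta}\times T^m\times T^m)$ obtained by
collapsing over each point of $P$ the subtorus spanned by the normals to the facets through this point.
Write the points of $X$ as $[b,x,x';t_0,t,t']$.

The character $t_i$ is trivial on all these normal circles except those of the facets
$x_i=\pm f_i(b)$. Hence
$$
y_i=\Bigl(x_i,\sqrt{f_i(b)^2-x_i^2}\;t_i\Bigr)\in\R\times\C=\R^3
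$$
is a continuous function on $X$, and $|y_i|=f_i(b)$. Let $\varepsilon$ be the reciprocal of the number of
faces of $K$, and put $\rho(y)_i=y_i/\max(|y_i|,\varepsilon)$. At every point of $X$ some $b_\sigma$ is at
least $\varepsilon$, and then $|\rho(y)_i|=1$ for $i\notin\sigma$. So $\rho(y)$ defines a map
$X\to(D^3,S^2)^K$.

Conversely, let $y\in(D^3,S^2)^K$. Define $b_\sigma$ to be the measure of the set of $\lambda\in[0,1]$ for
which $\{i:|y_i|<\lambda\}=\sigma$. Then $b\in\varDelta$ depends continuously on $y$, and $f_i(b)=|y_i|$.
Write $y_i=(x_i,c_it_i)$ with $c_i\ge0$ and $|t_i|=1$, and send $y$ to $[b,x,x;1,t,t^{-1}]$. The coordinate
$t_i$ is ambiguous only when $x_i=x'_i=\pm f_i(b)$. The normals to the two corresponding facets then differ
by the direction of the circle $\{(t_i,t_i^{-1})\}$, so this circle is collapsed. We thus have a continuous map
$(D^3,S^2)^K\to X$. Its composite with the previous map is $\rho$, which is deformed to the identity by
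increasing $\varepsilon$ to~$1$.
\end{proof}

\end{document}
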